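\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage{amssymb, amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\S{{\mathcal S}}
\def\R{{\mathcal R}}
\def\L{{\mathcal L}}
\def\B{{\mathbb B}}
\def\one{{\mathbf 1}}
\DeclareMathOperator{\Row}{Row}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Linear preservers of $\L$ and $\R$ over semifields]{Linear preservers of Green's $\L$ and $\R$ relations over arbitrary fields and semifields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the linear maps on $n\times n$ matrices over a semifield which preserve Green's relation $\L$ (or dually $\R$) or its pre-order, assuming neither that the map is bijective nor that polynomials have roots. Over any field, such a map either has the form $A\mapsto PAX$ with $P$ invertible, or is built by an explicit formula from a linear space of invertible matrices. This settles the case left open by Guterman, Johnson, Kambites and Maksaev. Over the tropical and non-negative real semifields, a preserver either has the form $A\mapsto PAX$ or is degenerate, meaning that the $\L$-class of the image of $A$ depends only on which columns of $A$ are zero. Once certain entrywise weights are allowed, the same holds over every anti-negative semifield except the boolean one. There the two behaviours can be combined, and we determine how.
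\end{abstract}

\maketitle

\section{Introduction}

Since the work of Frobenius \cite{Fr} on the determinant and of Dieudonn\'e \cite{Di} on singularity, the bijective linear maps preserving many matrix invariants have been shown to be two-sided multiplications, possibly composed with transposition. Without bijectivity the answer may depend on the arithmetic of the scalars. For instance, de Seguins Pazzis \cite{dSP} showed that the non-bijective invertibility preservers on $M_n(K)$ are governed by the $n$-dimensional (not necessarily associative) division algebras over the field $K$.

\textit{Green's relations} \cite{Green} compare elements of a semigroup through the ideals they generate. For matrices, the relations $\L$ and $\R$ are equality of row spaces and equality of column spaces. Guterman, Johnson and Kambites \cite[Theorem 3.5]{GJK} proved that over an anti-negative semifield the bijective linear $\L$-preservers are the maps $A\mapsto PAQ$ with $P$ and $Q$ invertible. Together with Maksaev they proved the same for fields \cite[Theorem 3.4]{GJKM}, and hence for all semifields. They also removed bijectivity in one case: if $K$ is a field in which every polynomial of degree $n$ has a root, then each linear $\L$-preserver on $M_n(K)$ is \textit{standard}, that is, of the form $A\mapsto PAX$ with $P$ invertible and $X$ arbitrary \cite[Theorem 3.16]{GJKM}. They constructed non-standard preservers over $\mathbb R$ and $\mathbb Q$, and left the classification over a general field open. We know of no earlier classification of non-bijective $\L$-preservers over any anti-negative semifield.

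This paper treats all linear maps over all semifields. Over an arbitrary field we show (Theorem \ref{thm:field}) that the non-standard $\L$-preservers are exactly the maps
$$A\mapsto P_1Aw^Ty_1+\dots+P_rAw^Ty_r \qquad (r\geq 2),$$
where $w$ is a non-zero row vector, the row vectors $y_i$ are linearly independent, and every non-trivial linear combination of the $P_i$ is invertible. Thus, up to a change of basis, the construction in \cite[Lemma 3.19]{GJKM} accounts for every exception. It follows that the hypothesis on roots is necessary as well as sufficient for all preservers to be standard, and that over $\mathbb R$ the possible values of $r$ are given by the Radon--Hurwitz number. The theorem also covers maps between spaces of rectangular matrices, as long as the number of rows is less than doubled.

Over an anti-negative semifield different methods are needed, since neither subtraction nor dimension is available. Here we call a linear map $T$ \textit{degenerate} if the $\L$-class of $T(A)$ depends only on the set of non-zero columns of $A$. The image of such a map meets at most $2^n$ $\L$-classes. Except over the boolean semifield, every non-degenerate $\L$-preserver is a standard map modified by entrywise weights which satisfy explicit identities (Theorem \ref{thm:semi}). The weights are needed in general, but not over the tropical or non-negative real semifields (Corollary \ref{cor:trop}). A boolean preserver is standard on the matrices supported in a certain set of columns and degenerate elsewhere (Theorem \ref{thm:bool}). In each case we also find the preservers of the pre-order $\leq_\L$. We do not parametrise the degenerate maps by a formula. Example \ref{ex:ineq} shows that recognising them includes the solvability problem for two-sided systems of strict tropical linear inequalities.

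Section 2 fixes terminology. Section 3 concerns fields, and Section 4 concerns anti-negative semifields and ends with examples.

\section{Preliminaries}

A \textit{semifield} $\S$ is a commutative semiring with $0\neq 1$ in which every non-zero element has a multiplicative inverse. It is \textit{anti-negative} if a sum can be zero only when all its terms are zero. Every semifield is either a field or anti-negative \cite[Proposition 2.1]{GJKM}. The anti-negative ones include $\mathbb R_{\geq0}$, the \textit{tropical semifield} $(\mathbb R\cup\{-\infty\},\max,+)$, and the \textit{boolean semifield} $\B=\{0,1\}$ with $1+1=1$. The last is the only one with two elements.

We write $[n]=\{1,\dots,n\}$. Elements of $\S^n$ are row vectors, $e_1,\dots,e_n$ is the standard basis, $\one=e_1+\dots+e_n$, and $E_{ij}=e_i^Te_j$. The submodule generated by $v_1,\dots,v_k$ is $\langle v_1,\dots,v_k\rangle$, and $\Row(A)$ is the submodule generated by the rows of $A$.

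\begin{definition}
For $A,B\in M_{m\times n}(\S)$ we write $A\leq_\L B$ if $A=CB$ for some $C\in M_m(\S)$, or equivalently if $\Row(A)\subseteq\Row(B)$. We write $A\,\L\,B$ if $\Row(A)=\Row(B)$. The relations $\leq_\R$ and $\R$ are defined dually using columns. A map $T$ \textit{preserves} a relation $\equiv$ if $A\equiv B$ implies $T(A)\equiv T(B)$.
\end{definition}

A map preserving $\leq_\L$ also preserves $\L$, and standard maps preserve both. A map $T$ preserves $\R$ (or $\leq_\R$) precisely when $A\mapsto T(A^T)^T$ preserves $\L$ (or $\leq_\L$). Each result below therefore has a dual for $\R$, which we do not state separately.

\section{The $\L$ and $\R$ relations over fields}

\subsection{The classification}

Throughout this section $K$ is any field. It was observed in \cite[Lemma 3.13 and Remark 3.14]{GJKM} that the kernel of a linear $\L$-preserver $T$ is a left ideal. We apply the same idea to each of the maps $A\mapsto T(A)z^T$.

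\begin{lemma}\label{lem:column}
Let $T\colon M_{m\times n}(K)\to M_{p\times q}(K)$ be a linear map preserving $\L$ and let $z\in K^q$. Suppose that
$$T(A)z^T=\sum_{i=1}^s P_iAw_i^T\quad\text{for all }A,$$
where $w_i\in K^n$ and the matrices $P_i\in M_{p\times m}(K)$ are linearly independent. Then $T(A)z^T=0$ if and only if $Aw_i^T=0$ for all $i$.
\end{lemma}

\begin{proof}
One implication is clear. Suppose that $T(A)z^T=0$. For $G\in GL_m(K)$ we have $T(GA)\,\L\,T(A)$, and so $T(GA)z^T=0$. The invertible matrices span $M_m(K)$: for $m\geq2$ their span contains $E_{ij}=(I_m+E_{ij})-I_m$ whenever $i\neq j$, and is closed under permuting rows. Hence $T(GA)z^T=0$ for all $G\in M_m(K)$. Taking $G=x^Tu$ gives
$$\sum_{i=1}^s (uAw_i^T)\,P_ix^T=0\quad\text{for all }x,u\in K^m.$$
Since the $P_i$ are independent, each scalar $uAw_i^T$ vanishes. As $u$ is arbitrary, $Aw_i^T=0$.
\end{proof}

Any linear map $M_{m\times n}(K)\to M_{p\times q}(K)$ can be written as $A\mapsto\sum_iP_iAX_i$ with the $P_i$ linearly independent, for example by taking them to be matrix units. The next criterion thus applies to all maps and all sizes.

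\begin{proposition}\label{prop:allsizes}
Let $T(A)=\sum_iP_iAX_i$ with the $P_i$ linearly independent. The following are equivalent:
\begin{itemize}
\item[(i)] $T$ preserves $\L$;
\item[(ii)] $T$ preserves $\leq_\L$;
\item[(iii)] $\Row(T(A))=\sum_i\Row(AX_i)$ for all $A$.
\end{itemize}
\end{proposition}

\begin{proof}
Clearly (iii) implies (ii) and (ii) implies (i). If (i) holds, then Lemma \ref{lem:column} with $w_i^T=X_iz^T$ shows that the two subspaces in (iii) have the same annihilator.
\end{proof}

Our first main result includes the square case $m=n=p=q$.

\begin{theorem}\label{thm:field}
Let $K$ be any field and let $m\leq p<2m$. A linear map $T\colon M_{m\times n}(K)\to M_{p\times q}(K)$ preserves $\L$ (equivalently, $\leq_\L$) if and only if one of the following holds:
\begin{itemize}
\item[(i)] there exist $P\in M_{p\times m}(K)$ of rank $m$ and $X\in M_{n\times q}(K)$ such that $T(A)=PAX$ for all $A$;
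\item[(ii)] there exist $r\geq2$, a non-zero $w\in K^n$, linearly independent vectors $y_1,\dots,y_r\in K^q$, and matrices $P_1,\dots,P_r\in M_{p\times m}(K)$ all of whose non-trivial linear combinations have rank $m$, such that
$$T(A)=\sum_{i=1}^rP_iAw^Ty_i\quad\text{for all }A.$$
\end{itemize}
In case (ii) every non-zero $T(A)$ has row space $\langle y_1,\dots,y_r\rangle$, and the two cases are mutually exclusive.
\end{theorem}

\begin{proof}
In case (i) we have $\Row(T(A))=\Row(A)X$. In case (ii), if $Aw^T=0$ then $T(A)=0$. Otherwise the columns $P_iAw^T$ are linearly independent, so that $\Row(T(A))=\langle y_1,\dots,y_r\rangle$. Both kinds of map therefore preserve $\leq_\L$. A map of the second kind sends some matrix of rank $1$ to one of rank $r$, and so is not of the first kind.

Now let $T\neq0$ preserve $\L$. We identify the space of linear maps from $M_{m\times n}(K)$ to $M_{p\times1}(K)$ with $M_{p\times m}(K)\otimes K^n$, letting $P\otimes w$ act by $A\mapsto PAw^T$. For $z\in K^q$ let $\tau(z)$ be the map $A\mapsto T(A)z^T$. Write $\tau(z)=\sum_{i=1}^sP_i\otimes w_i$ with $s$ minimal, so that the $P_i$ are independent and the $w_i$ are independent. By Lemma \ref{lem:column} the kernel of $\tau(z)$ is $\{A:Aw_1^T=\dots=Aw_s^T=0\}$, which has codimension $sm$. Hence $sm\leq p<2m$. So every non-zero $\tau(z)$ has the form $P\otimes w$. Since $\tau(z)$ then has rank $m$ as a linear map, $P$ has rank $m$.

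The map $\tau$ is linear, so its image is a linear space of decomposable tensors. We finish with the classical argument describing such spaces. If $P\otimes w$ and $P'\otimes w'$ are non-zero elements of the image then their sum is decomposable, and so either $P,P'$ are proportional or $w,w'$ are proportional.

If all left factors are proportional to a single $P$, then $\tau(z)=P\otimes zX^T$ for some matrix $X$, and (i) holds. Otherwise there are two elements with non-proportional left factors and a common right factor $w$. The left factor of any other non-zero element fails to be proportional to at least one of these two, so its right factor is proportional to $w$. The image of $\tau$ is therefore $N\otimes w$, where $N$ is a space of dimension $r\geq2$ whose non-zero elements have rank $m$. Choose a basis $P_1,\dots,P_r$ of $N$. Then $\tau(z)=\sum_i(y_iz^T)P_i\otimes w$ for some $y_i\in K^q$, which are independent because $\tau$ maps onto $N\otimes w$. This is (ii).
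\end{proof}

\begin{remark}
The bound $p<2m$ cannot be relaxed. For $n\geq2$, $p=2m$ and $q=1$, the map which stacks the first two columns of $A$ preserves $\L$. Its image has dimension $2m$, whereas for $q=1$ the maps in Theorem \ref{thm:field} have images of dimension at most $m$.
\end{remark}

\subsection{Existence of non-standard preservers}

Let $\nu_K(n)$ be the greatest dimension of a subspace of $M_n(K)$ contained in $GL_n(K)\cup\{0\}$. Evaluation at a non-zero vector is injective on such a subspace, so $\nu_K(n)\leq n$. If $K$ has an extension of degree $n$, as do $\mathbb Q$ and all finite fields, then the regular representation of that extension gives equality. By a theorem of Adams, Lax and Phillips \cite{ALP}, $\nu_{\mathbb R}(n)$ is the Radon--Hurwitz number $8a+2^b$, where $n=2^{4a+b}c$ with $c$ odd and $0\leq b\leq3$.

\begin{corollary}\label{cor:roots}
Let $K$ be any field and $n\geq1$.
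\begin{itemize}
\item[(i)] The image of a non-standard linear $\L$-preserver on $M_n(K)$ has dimension $n$, and its non-zero elements have a common rank $r$. The values of $r$ which occur are exactly those with $2\leq r\leq\nu_K(n)$.
\item[(ii)] All linear $\L$-preservers on $M_n(K)$ are standard if and only if every polynomial of degree $n$ over $K$ has a root in $K$.
\end{itemize}
\end{corollary}

\begin{proof}
Part (i) is immediate from Theorem \ref{thm:field}. For invertible $P_1$ and $P_2$, all non-trivial combinations of the two are invertible if and only if $P_1^{-1}P_2$ has no eigenvalue in $K$. Every monic polynomial of degree $n$ is a characteristic polynomial. Hence $\nu_K(n)\geq2$ if and only if some polynomial of degree $n$ has no root, and (ii) follows from (i).
\end{proof}

\begin{remark}
For square matrices, the maps in Theorem \ref{thm:field}(ii) with $w=e_1$ are the non-standard maps constructed in \cite[Lemma 3.19]{GJKM}. The others are obtained from these by first applying $A\mapsto AQ$ with $Q$ invertible. Those with $r=n$ are among the invertibility preservers of \cite[Theorem 2]{dSP}.
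\end{remark}

\section{The $\L$ and $\R$ relations over anti-negative semifields}

Throughout this section $\S$ is an anti-negative semifield. Every linear map on $M_1(\S)$ is standard, so we take $n\geq2$. A positive integer $N$ also denotes the element $1+\dots+1$ of $\S$, which is invertible (and may equal $1$).

\subsection{The natural order}

Write $x\leq y$ if $y=x+c$ for some $c\in\S$, and compare vectors and matrices entrywise. This relation is reflexive, transitive and compatible with both operations. The next lemma collects basic facts from the theory of semifields (see \cite{VC} for background), with proofs for convenience.

\begin{lemma}\label{lem:order}
Let $x,y,c\in\S$.
\begin{itemize}
\item[(i)] If $x\leq y$ and $y\leq x$ then $x=y$.
\item[(ii)] If $x+c=y+c$, and $c\leq Nx$ and $c\leq Ny$ for some positive integer $N$, then $x=y$.
\item[(iii)] Any finite set of non-zero elements has a non-zero lower bound. If $\S\neq\B$, it has a non-zero strict lower bound.
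\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $y=x+u$ and $x=y+v$. We may assume $u\neq0$. Put $\lambda=u/(u+v)$ and $\mu=v/(u+v)$. Then $y=\lambda(x+u+v)+\mu x=\lambda x+\mu x=x$.

(ii) Replacing one summand at a time gives $Nx+c=Ny+c$, so we may assume $N=1$. Writing $x=c+u$, we get $2x=x+c+u=y+c+u=x+y$. By symmetry $2y=x+y$, and so $x=y$.

(iii) A lower bound for $x_1,\dots,x_k$ is $(x_1^{-1}+\dots+x_k^{-1})^{-1}$. If $\S\neq\B$, choose $g\notin\{0,1\}$ and a non-zero lower bound $h$ for $1,g,g^{-1}$. If $h=1$ then $1\leq g\leq1$, contradicting (i). So $h<1$, and multiplying a lower bound by $h$ makes it strict.
\end{proof}

Part (ii) allows us to carry out Gaussian elimination without subtraction, provided that the coefficients are small.

\begin{lemma}\label{lem:elim}
Let $R$ be a submodule of $\S^n$, and suppose that $w_1,\dots,w_d\in\S^n$ satisfy
$$w_i=b_i+\sum_{j=1}^dg_{ij}w_j\qquad(1\leq i\leq d),$$
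where $b_i\in R$, $w_i\leq2b_i$ and $g_{ij}\leq2^{-d}$ for all $i,j$. Then $w_1,\dots,w_d\in R$.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being vacuous. Put $g=g_{dd}$. As $2g\leq1$, we can write $1=\lambda+g$ with $g\leq\lambda$. Then $1\leq2\lambda$, so $\lambda\neq0$ and $\lambda^{-1}\leq2$. Let $z=b_d+\sum_{j<d}g_{dj}w_j$. We have
$$z+gw_d=w_d=\lambda w_d+gw_d,\qquad gw_d\leq2gb_d\leq z,\qquad gw_d\leq\lambda w_d.$$
Applying Lemma \ref{lem:order}(ii) to each entry gives $w_d=\lambda^{-1}z$. Hence for $i<d$,
$$w_i=(b_i+\lambda^{-1}g_{id}b_d)+\sum_{j<d}(g_{ij}+\lambda^{-1}g_{id}g_{dj})w_j.$$
The first bracket lies in $R$ and is at least $b_i$. The new coefficients are at most $2^{-d}+2^{1-2d}\leq2^{-(d-1)}$. By induction $w_1,\dots,w_{d-1}\in R$, and then $w_d=\lambda^{-1}z\in R$.
\end{proof}

The following proposition is our substitute for letting a parameter tend to zero.

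\begin{proposition}\label{prop:pencil}
Let $\S\neq\B$ and $U,V\in M_n(\S)$. Suppose that $V$ has a zero row wherever $U$ does, and that $U+tV$ has the same row space $C$ for all non-zero $t\in\S$. Then $C\subseteq\Row(U)$.
\end{proposition}

\begin{proof}
The case $U=0$ is trivial. After deleting zero rows we may assume that $U$ and $V$ are $d\times n$ matrices and that $U$ has no zero row. Let $W=U+V$. For each $s\neq0$ the matrix $U+sW=(1+s)U+sV$ has row space $C=\Row(W)$, so there is $M_s\in M_d(\S)$ with
\begin{equation}\label{eq:Ms}
W=M_sU+sM_sW.
\end{equation}
For each $j$ there is some $k$ with $U_{jk}\neq0$, and then $(M_s)_{ij}\leq W_{ik}/U_{jk}$. Hence there are non-zero $\beta,\gamma\in\S$, independent of $s$, which are upper bounds for the entries of $M_s$ and of $M_sW$ respectively.

By Lemma \ref{lem:order}(iii) we can fix $s\neq0$ such that $s\beta\leq2^{-d}$ and $s\gamma$ is strictly less than each non-zero entry of $W$. By \eqref{eq:Ms} and Lemma \ref{lem:order}(i), the matrices $M_sU$ and $W$ then have their zero entries in the same positions. Next choose a non-zero $t\leq s$ such that $t\gamma$ is a lower bound for the non-zero entries of $M_sU$. Since $tM_tW$ vanishes wherever $W$ does, we have $tM_tW\leq M_sU$. Therefore
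$$W=M_tU+tM_tW\leq(M_s+M_t)U.$$
Averaging \eqref{eq:Ms} for $s$ and for $t$ gives $W=B+GW$, where
$$B=2^{-1}(M_s+M_t)U,\qquad G=2^{-1}(sM_s+tM_t).$$
The rows of $B$ lie in $\Row(U)$, we have $W\leq2B$, and the entries of $G$ are at most $s\beta\leq2^{-d}$. By Lemma \ref{lem:elim} the rows of $W$ lie in $\Row(U)$.
\end{proof}

\subsection{Matrices with a given support}

The \textit{support} $\supp(A)$ of a matrix or row vector is the set of indices of its non-zero columns. If $A\leq_\L B$ then $\supp(A)\subseteq\supp(B)$, so $\L$-related matrices have equal supports. For $I\subseteq[n]$ let $\S^I$ be the module of vectors whose support is contained in $I$. By anti-negativity, a linear map $\S^I\to\S^n$ which vanishes at one vector of support $I$ vanishes identically.

In this subsection we fix a linear $\L$-preserver $T$ on $M_n(\S)$. We denote the rows of $A$ by $a_1,\dots,a_n$ and the rows of $T(A)$ by $f_1(A),\dots,f_n(A)$. Putting $f_{ij}(a)=f_i(e_j^Ta)$, we have $f_i(A)=\sum_jf_{ij}(a_j)$. Let $F(A)=\Row(T(A))$. This depends only on $\Row(A)$, so for $k\leq n$ we may write $F(v_1,\dots,v_k)$ for its value when $\Row(A)=\langle v_1,\dots,v_k\rangle$. Clearly $F(A+B)\subseteq F(A)+F(B)$. The $n$ matrices obtained by permuting the rows of $A$ cyclically have sum $\one^T(a_1+\dots+a_n)$, and hence
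\begin{equation}\label{eq:sum}
F(a_1+\dots+a_n)\subseteq F(A).
\end{equation}

\begin{definition}
A set $I\subseteq[n]$ is \textit{uniform} if $F(A)$ is the same for all $A$ with support $I$. It is \textit{split} if for each $j$ there is an index $\pi(j)$ such that, on $\S^I$, the map $f_{\pi(j)j}$ is non-zero and the maps $f_{\pi(j)k}$ with $k\neq j$ are zero.
\end{definition}

\begin{lemma}\label{lem:split}
Let $I$ be split. Then $\pi$ is a permutation, and whenever $\supp(A)\subseteq I$ the vector $f_{\pi(j)}(A)=f_{\pi(j)j}(a_j)$ generates $F(a_j)$. If the non-zero modules $F(b)$ with $b\in\S^I$ all coincide, then $I$ is uniform.
\end{lemma}

\begin{proof}
The definition forces $\pi$ to be injective, and so a permutation. Thus all rows of $T(e_j^Ta_j)$ other than row $\pi(j)$ are zero, which gives the first claim. In particular $F(A)=\sum_jF(a_j)$. If $\supp(A)=I$ then $a_1+\dots+a_n$ has support $I$, so $F(A)\neq0$ by \eqref{eq:sum}. The last claim follows.
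\end{proof}

We shall show that every set is split or uniform, beginning with matrices that have at most two distinct rows.

\begin{lemma}\label{lem:two}
If $I$ is not split, then there is a module $C$ such that $F(a,b)=C$ whenever $\supp(a)=I$ and $b\in\S^I$.
\end{lemma}

\begin{proof}
We first show that $F(a,b)\subseteq F(a)$ for all such $a$ and $b$.

Suppose that $\S\neq\B$. As $I$ is not split, there is an index $j$ such that, whenever $f_{ij}$ is non-zero on $\S^I$, so is $f_{ik}$ for some $k\neq j$. Let $U=T(\sum_{k\neq j}e_k^Ta)$ and $V=T(e_j^Tb)$. By the choice of $j$, the matrix $V$ has a zero row wherever $U$ does. Also $\Row(U+tV)=F(a,b)$ for all $t\neq0$. Proposition \ref{prop:pencil} gives $F(a,b)\subseteq\Row(U)=F(a)$.

Now let $\S=\B$. Suppose that the inclusion fails, and choose $v$ minimal in $F(a,b)\setminus F(a)$. Then $v$ is not a sum of smaller elements of $F(a,b)$, so it belongs to every generating set of that module. Let $A_j$ have $b$ in row $j$ and $a$ in all other rows. For each $j$ there is thus an index $\pi(j)$ with $f_{\pi(j)}(A_j)=v$. If $\pi(j)=\pi(k)=i$ with $j\neq k$, then $v=f_i(A_j+A_k)=f_i(\one^Ta)\in F(a)$, which is false. So $\pi$ is a permutation. Since $A_j\leq\one^Ta$, every row of $T(\one^Ta)$ is at least $v$, and hence so is every non-zero element of $F(a)$. For $k\neq j$ the vector $f_{\pi(j)k}(a)$ lies in $F(a)$ and is at most $v$. It cannot equal $v$, so it is zero. It follows that $f_{\pi(j)j}(b)=v\neq0$ and that $I$ is split, a contradiction.

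Finally, let $a$ and $a'$ have support $I$. By Lemma \ref{lem:order}(iii) we can write $a'=ta+b$ with $t\neq0$ and $b\in\S^I$. Then \eqref{eq:sum} gives $F(a')\subseteq F(a,b)\subseteq F(a)$. By symmetry $C=F(a)$ is independent of $a$. For any $b\in\S^I$ we now have $C=F(a+b)\subseteq F(a,b)\subseteq C$.
\end{proof}

\begin{proposition}\label{prop:local}
Every set $I\subseteq[n]$ is split or uniform.
\end{proposition}

\begin{proof}
Let $I$ be non-empty and not split, and take $C$ from Lemma \ref{lem:two}. By \eqref{eq:sum} we have $C\subseteq F(A)$ for every $A$ with support $I$. Call such a matrix \textit{good} if $F(A)\subseteq C$. Sums of good matrices are good. If some row $a_j$ has support $I$, then
$$A=\sum_{k\neq j}\bigl(e_k^Ta_k+(n-1)^{-1}e_j^Ta_j\bigr)$$
is good by Lemma \ref{lem:two}. If $A$ has a zero row then it is also good, since that row can be replaced with $a_1+\dots+a_n$ without changing $\Row(A)$.

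A \textit{transversal} of $A$ is a matrix obtained by keeping one non-zero entry in each non-zero column and setting all other entries to zero. If a family of transversals covers every non-zero entry of $A$, then $A$ is their sum after each entry has been divided by the number of times it is covered. Consequently:
\begin{itemize}
\item[$(*)$] if $A$ has support $I$ and each of its non-zero entries lies in a transversal with a zero row, then $A$ is good.
\end{itemize}
A transversal with no zero row is a monomial matrix, and has row space $\S^n$. By the same decomposition, it remains only to prove that $F(e_1,\dots,e_n)\subseteq C$ when $I=[n]$.

Let $x\in F(e_1,\dots,e_n)$. A \textit{representation} of $x$ is a tuple of matrices $(B_1,\dots,B_n)$ with $x=\sum_if_i(B_i)$. It suffices to find one in which every non-zero $B_i$ is good. Any $n+1$ vectors in $(\mathbb Z/2\mathbb Z)^n$ are linearly dependent. So any family of more than $n$ representations has a non-empty subfamily in which, for each $i$, an even number of members have non-zero $i$th component. The average of this subfamily is again a representation. Note that for each permutation matrix $P$ we have $x\in F(P)$, which gives a representation $(c_1P,\dots,c_nP)$ with $c_i\in\S$.

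If $n\geq3$ then $n!>n$, and we apply the averaging to these $n!$ representations. Each non-zero component $B$ of the average is a combination, with non-zero coefficients, of at least two distinct permutation matrices. Consider a non-zero entry of $B$, lying in column $k$ and contributed by $P$. Let $P'$ be another permutation matrix occurring in $B$. Then $P$ and $P'$ differ in at least two columns, and hence in some column $l\neq k$. Replacing column $l$ of $P$ with that of $P'$ gives the pattern of a transversal of $B$ which contains the chosen entry and has a zero row. So $B$ is good by $(*)$.

If $n=2$ we need a third representation. Since $x\in F(e_1)+F(e_2)$ and $F(e_k)=F(\one^Te_k)$, there is one of the form $(\one^Tu_1,\one^Tu_2)$ with $u_1,u_2\in\S^2$. Now each non-zero component of the average is a sum of two non-zero matrices of different kinds, the three kinds being $c(E_{11}+E_{22})$, $c(E_{12}+E_{21})$ and $\one^Tu$. Any such sum has a row of support $\{1,2\}$, and so is good.
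\end{proof}

\subsection{The classification}

We write $H\circ A$ for the entrywise product of two matrices.

\begin{definition}
A linear map $T$ on $M_n(\S)$ is \textit{degenerate} if $T(A)\,\L\,T(B)$ whenever $\supp(A)=\supp(B)$. It is \textit{weighted standard} if
$$T(A)=P(H\circ A)X\quad\text{for all }A,$$
where $P\in GL_n(\S)$, the matrix $H=(h_{ik})$ has no zero entries, $X=(x_{kp})$, and
\begin{equation}\label{eq:compat}
h_{ik}h_{jl}x_{kp}x_{lq}+h_{il}h_{jk}x_{kq}x_{lp}=h_{ik}h_{jl}x_{kq}x_{lp}+h_{il}h_{jk}x_{kp}x_{lq}
\end{equation}
for all $i,j,k,l,p,q\in[n]$.
\end{definition}

Condition \eqref{eq:compat} is the subtraction-free form of
\begin{equation}\label{eq:minors}
(h_{ik}h_{jl}-h_{il}h_{jk})(x_{kp}x_{lq}-x_{kq}x_{lp})=0.
\end{equation}
It holds for all $X$ when $H=\one^T\one$, so standard maps are weighted standard.

\begin{lemma}\label{lem:weights}
Let $H,X\in M_n(\S)$, where $H$ has no zero entries, and put $D_i=\diag(h_{i1},\dots,h_{in})$. Then \eqref{eq:compat} holds for all indices if and only if $\langle aD_iX\rangle=\langle aD_jX\rangle$ for all $i,j$ and all $a\in\S^n$.
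\end{lemma}

\begin{proof}
The vectors $aD_iX$ and $aD_jX$ have the same support. They therefore generate the same module if and only if, for all $p$ and $q$,
\begin{equation}\label{eq:quad}
(aD_iX)_p(aD_jX)_q=(aD_iX)_q(aD_jX)_p.
\end{equation}
Expand both sides in the coordinates $\alpha_1,\dots,\alpha_n$ of $a$. On each side $\alpha_k^2$ has coefficient $c_k=h_{ik}h_{jk}x_{kp}x_{kq}$. For $k\neq l$ the coefficients of $\alpha_k\alpha_l$ are the two sides of \eqref{eq:compat}. So \eqref{eq:compat} implies \eqref{eq:quad}.

Conversely, assume \eqref{eq:quad} for all $a$. As \eqref{eq:compat} is trivial when $k=l$, fix $k\neq l$ and put
$$\eta=h_{ik}h_{jl},\quad\eta'=h_{il}h_{jk},\quad\mu=x_{kp}x_{lq},\quad\mu'=x_{kq}x_{lp}.$$
We must show that $s=\eta\mu+\eta'\mu'$ equals $s'=\eta\mu'+\eta'\mu$. If one of them is zero then so is the other, so suppose that both are non-zero. Taking $a=e_k+te_l$ in \eqref{eq:quad} and dividing by $t$ gives
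$$s+(c_kt^{-1}+c_lt)=s'+(c_kt^{-1}+c_lt)\quad\text{for all }t\neq0.$$
We have $\eta\eta'\leq\eta^2+\eta'^2$, as one sees on multiplying both sides by $\eta+\eta'$. Hence $c_kc_l=\eta\eta'\mu\mu'$ is a lower bound for $s^2$, $ss'$ and $s'^2$. Putting $g=(s^{-1}+s'^{-1})^{-1}$, we obtain $c_kc_l\leq4g^2$. So we can choose $t$ with $c_kt^{-1}+c_lt\leq5g$: take $t=g/c_l$ if $c_l\neq0$, and $t=(1+c_k)/g$ otherwise. Since $g\leq s$ and $g\leq s'$, Lemma \ref{lem:order}(ii) gives $s=s'$.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{thm:semi}
Let $\S$ be an anti-negative semifield other than $\B$. A linear map $T\colon M_n(\S)\to M_n(\S)$ preserves $\L$ if and only if it is weighted standard or degenerate.
\end{theorem}

\begin{proof}
Degenerate maps preserve $\L$ because $\L$-related matrices have equal supports. If $T$ is weighted standard then Lemma \ref{lem:weights} gives
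\begin{equation}\label{eq:rowweighted}
\Row(T(A))=\sum_j\langle a_jD_jX\rangle=\Row(A)D_1X,
\end{equation}
so $T$ preserves $\leq_\L$ and $\L$.

Conversely, let $T$ preserve $\L$. Suppose first that $[n]$ is split. By Lemma \ref{lem:split} there are matrices $X_j$ such that row $\pi(j)$ of $T(A)$ is $a_jX_j$, and $\langle aX_j\rangle=F(a)$ for all $a$ and $j$. Put $X=X_1$. Taking $a=e_k$ shows that row $k$ of $X_j$ is $h_{jk}$ times row $k$ of $X$, for some $h_{jk}\neq0$. Thus $T(A)=P(H\circ A)X$, where $P$ is the permutation matrix with $Pe_j^T=e_{\pi(j)}^T$. Lemma \ref{lem:weights} shows that \eqref{eq:compat} holds.

Now suppose that $[n]$ is not split, so that it is uniform by Proposition \ref{prop:local}. We show that every $I$ is uniform, which says that $T$ is degenerate. By the same proposition we may assume that $I$ is split. Let $b\in\S^I$ with $F(b)\neq0$, and put $U=T(\one^Tb)$ and $V=T(\one^T\one)$. By Lemma \ref{lem:split} each row of $U$ generates $F(b)$, so $U$ has no zero row. For all $t\neq0$ we have
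$$0\neq\Row(U+tV)=F(b+t\one)=F(\one).$$
Proposition \ref{prop:pencil} gives $F(\one)\subseteq F(b)$. Since $F(b)$ is generated by one vector, equality holds. This is true for every such $b$, so $I$ is uniform by Lemma \ref{lem:split}.
\end{proof}

\begin{corollary}\label{cor:trop}
Let $\S\neq\B$ be an anti-negative semifield which either embeds in a field or satisfies $x+y\in\{x,y\}$ for all $x,y$. (For example, $\S$ may be $\mathbb R_{\geq0}$ or the tropical semifield.) Then a linear map on $M_n(\S)$ preserves $\L$ if and only if it is standard or degenerate.
\end{corollary}

\begin{proof}
We need only consider a weighted standard map $T$. In the notation of the proof of Lemma \ref{lem:weights}, equation \eqref{eq:compat} forces $\eta=\eta'$ or $\mu=\mu'$. In the first case this follows from \eqref{eq:minors}. In the second case addition is the maximum for a total order. If $\eta\neq\eta'$ and $\mu\neq\mu'$, then one of the four terms in \eqref{eq:compat} would strictly exceed the other three, which is impossible.

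So whenever rows $k$ and $l$ of $X$ are non-zero and not proportional, columns $k$ and $l$ of $H$ are proportional. Suppose that such $k$ and $l$ exist. No non-zero row of $X$ is proportional to both of these rows, so all columns of $H$ indexed by non-zero rows of $X$ are proportional. The other columns of $H$ do not affect $T$. Hence $T(A)=PDAD'X$ for invertible diagonal matrices $D$ and $D'$, and $T$ is standard.

Otherwise $X=w^Tv$ for some $w,v\in\S^n$. By \eqref{eq:rowweighted}, $\Row(T(A))$ is $\langle v\rangle$ if $\supp(A)$ meets $\supp(w)$, and is zero if not. So $T$ is degenerate.
\end{proof}

The one remaining semifield has a different answer.

\begin{theorem}\label{thm:bool}
A linear map $T\colon M_n(\B)\to M_n(\B)$ preserves $\L$ if and only if there exist $J\subseteq[n]$, a permutation matrix $P$ and $X\in M_n(\B)$ such that
\begin{itemize}
\item[(i)] $T(A)=PAX$ whenever $\supp(A)\subseteq J$; and
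\item[(ii)] $T(A)\,\L\,T(B)$ whenever $\supp(A)=\supp(B)\not\subseteq J$.
\end{itemize}
\end{theorem}

\begin{proof}
The conditions are sufficient because $\L$-related matrices have equal supports. Let $T$ preserve $\L$, and write $g(b)$ for the greatest element of $F(b)$. A cyclic $\B$-module has at most one non-zero element. So if $I$ is split with permutation $\pi$, then Lemma \ref{lem:split} gives
\begin{equation}\label{eq:bool}
T(e_j^Tb)=e_{\pi(j)}^Tg(b)\quad\text{for all }j\in[n],\ b\in\B^I.
\end{equation}

Let $I$ and $I'$ be non-uniform sets. By Proposition \ref{prop:local} they are split, with permutations $\pi$ and $\pi'$ say. Suppose that $\pi(j)\neq\pi'(j)$ for some $j$. Fix $b'\in\B^{I'}$ with $g(b')\neq0$, and take any $b\in\B^I$ with $g(b)\neq0$. All rows of $T(\one^T(b+b'))$ equal $g(b)+g(b')$, so $F(b+b')$ has just one non-zero element. But $g(b)$ and $g(b')$ are both rows of $T(e_j^T(b+b'))$, and hence $g(b)=g(b')$. By Lemma \ref{lem:split} the set $I$ is then uniform, a contradiction.

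Thus a single permutation $\pi$ serves for all non-uniform sets (if there are none, take any $\pi$). Let $J$ be the union of these sets, so that (ii) holds. Define $P$ by $Pe_j^T=e_{\pi(j)}^T$, and let $X$ have $k$th row $g(e_k)$. By \eqref{eq:bool} we have $T(E_{jk})=PE_{jk}X$ for all $j\in[n]$ and $k\in J$, and (i) follows by linearity.
\end{proof}

For the pre-order, the boolean semifield needs no separate statement.

\begin{corollary}\label{cor:order}
Let $\S$ be any anti-negative semifield. A linear map $T$ on $M_n(\S)$ preserves $\leq_\L$ if and only if either
\begin{itemize}
\item[(i)] $T$ is weighted standard; or
\item[(ii)] $T(A)\leq_\L T(B)$ whenever $\supp(A)\subseteq\supp(B)$.
\end{itemize}
\end{corollary}

\begin{proof}
Condition (i) is sufficient by \eqref{eq:rowweighted}, which also holds over $\B$, and (ii) is clearly sufficient. Let $T$ preserve $\leq_\L$ and not be weighted standard. We claim that $T$ is degenerate. For $\S\neq\B$ this is Theorem \ref{thm:semi}.

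For $\S=\B$, equation \eqref{eq:bool} shows that $[n]$ is not split, so it is uniform. Let $I$ be split, and let $b,b'\in\B^I$ with $g(b)$ and $g(b')$ non-zero. Then $g(b)\in F(b)\subseteq F(\one,b)=F(\one)$. By \eqref{eq:bool} every row of $T(\one^T\one)$ is at least $g(b')$, so $g(b')\leq g(b)$. By symmetry $g(b)=g(b')$. Hence $I$ is uniform by Lemma \ref{lem:split}, and the claim follows from Proposition \ref{prop:local}.

Now suppose that $\supp(A)\subseteq\supp(B)$, and let $a$ and $b$ be vectors with these respective supports. Then $F(A)=F(a)\subseteq F(a,b)=F(B)$, which is (ii).
\end{proof}

\subsection{Some examples}

We first show that the weights in Theorem \ref{thm:semi} and the mixed behaviour in Theorem \ref{thm:bool} both occur.

\begin{example}
Let $\S$ be the subsemifield $(\mathbb R_{>0}\times\mathbb R_{>0})\cup\{(0,0)\}$ of the ring $\mathbb R\times\mathbb R$. Put $\eta=(2,1)$, $\xi=(1,2)$ and
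$$H=\begin{pmatrix}1&1\\1&\eta\end{pmatrix},\qquad X=\begin{pmatrix}1&1\\1&\xi\end{pmatrix}.$$
Since $(\eta-1)(\xi-1)=0$, the map $T(A)=(H\circ A)X$ is weighted standard. It is not degenerate, because $(e_1+e_2)X$ and $(e_1+2e_2)X$ are not proportional. If we had $T(A)=P'AX'$, then evaluating at the $E_{jk}$ would force $P'$ to be diagonal and $h_{2k}/h_{1k}$ to be independent of $k$. So $T$ is not standard either.
\end{example}

\begin{example}
Let $n\geq3$, and for $A\in M_n(\B)$ let $\ell(A)$ be the sum of the entries in the last column. The map $T(A)=A+\ell(A)\one^T\one$ satisfies the conditions of Theorem \ref{thm:bool} with $J=[n-1]$. It fixes both $E_{11}+E_{12}$ and $E_{11}+E_{22}$, so it is not degenerate. We have $E_{11}\leq_\L I_n$ but $T(E_{11})\not\leq_\L T(I_n)$, so it is not standard. In contrast with Proposition \ref{prop:allsizes}, a linear $\L$-preserver over a semifield need not preserve $\leq_\L$.
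\end{example}

Degenerate maps exist over every anti-negative semifield. For instance, sending $A$ to the diagonal matrix of its column sums gives one whose image meets exactly $2^n$ $\L$-classes. Our last example shows that degeneracy can depend on the coefficients of $T$ in a much less evident way.

\begin{example}\label{ex:ineq}
Let $\S$ be the tropical semifield, written in semiring notation. Let $U,V\in M_{(n-1)\times n}(\S)$, where $U$ has no zero entries and $V_{11}\leq U_{11}$. For a matrix $A$ with first column $x^T$, let $T(A)$ have last row $(x_1+\dots+x_n)e_1$ and, for $i<n$, have $i$th row
$$(Ux^T+Vx^T)_i\,e_1+(Ux^T)_i\,e_2.$$
When $x\neq0$ the row space of $T(A)$ is $\langle e_1,\ e_1+\theta(x)e_2\rangle$, where
$$\theta(x)=\max_i\frac{(Ux^T)_i}{(Ux^T+Vx^T)_i}.$$
This module determines $\theta(x)$, and $\theta(e_1)=1$. Hence $T$ is degenerate if and only if $\theta(x)=1$ for all $x\neq0$, that is, if and only if the system $(Ux^T)_i<(Vx^T)_i$ $(1\leq i<n)$ has no solution.
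\end{example}

\end{document}
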